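\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\oH}{\overline{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}

\title{\textbf{The mean flow threshold for homogenization of the G-equation in almost periodic and random incompressible flows}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
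\maketitle

\noindent\textbf{Abstract:} The G-equation homogenizes in every periodic incompressible flow. In stationary ergodic flows, the inviscid equation is known to homogenize when the mean flow is slower than the laminar flame speed. We prove that this restriction is sharp, with or without viscosity. For every faster mean flow we construct a smooth almost periodic incompressible flow, arbitrarily close to its mean, in which homogenization fails. At the threshold we construct a stationary ergodic one. It follows that homogenization also fails in arbitrarily weak, mean zero, space-time almost periodic flows. The construction iterates a two-scale limit of effective Hamiltonians. Below the threshold, we prove that the viscous G-equation homogenizes in all almost periodic flows, and in stationary ergodic flows under a moment condition.

\section{Introduction}

The subject of this paper is the limit $\eps\to0$ in the G-equation
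\begin{equation}\label{G}
\begin{cases}
u^\eps_t=\eps\kappa\Delta u^\eps+V(x/\eps)\cdot Du^\eps+|Du^\eps| &\text{in }(0,\infty)\times\RR^n,\\
u^\eps(0,\cdot)=g,
\end{cases}
\end{equation}
where $n\ge2$ and $\kappa\ge0$. The level sets of $u^\eps$ model flame fronts that burn at unit speed in a fluid with velocity $-V$. The equation is called inviscid if $\kappa=0$ and viscous if $\kappa>0$. We call $V$ a \emph{flow}, and we always assume:

\medskip
\noindent\textbf{(H1)} $\operatorname{div}V=0$, and $|V|$ and the Lipschitz constant of $V$ are at most $M$.

\medskip
\noindent\textbf{(H2)} $V$ is almost periodic or stationary ergodic, with mean value $m\in\RR^n$.

\medskip
\noindent Almost periodic means a uniform limit of trigonometric polynomials. For stationary ergodic flows we use the canonical space: $\Omega$ is the set of fields satisfying (H1), which is compact under locally uniform convergence, $\tau_z$ is translation by $z$, and $\PP$ is an invariant ergodic Borel probability measure. The \emph{hull} of an almost periodic flow is the uniform closure of its translates. With its Haar measure, it is a stationary ergodic flow.

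\begin{definition}
A flow \emph{homogenizes} if there is a continuous $\oH$ such that, for every bounded uniformly continuous $g$, $u^\eps$ converges locally uniformly to the viscosity solution of $u_t=\oH(Du)$, $u(0,\cdot)=g$. A random flow homogenizes if this holds almost surely with a deterministic $\oH$.
\end{definition}

The effective Hamiltonian $\oH$ is the turbulent flame speed; see \cite{XYR} for a survey. The difficulty in proving its existence is that $V\cdot p+|p|$ is not coercive in $p$ where $|V|\ge1$. Periodic flows homogenize nonetheless, whatever their mean. This is due to Cardaliaguet, Nolen and Souganidis \cite{CNS} and Xin and Yu \cite{XY} for $\kappa=0$. The viscous case is studied by Liu, Xin and Yu \cite{LXY}.

For random flows and $\kappa=0$, Nolen and Novikov \cite{NN} treated the plane. Cardaliaguet and Souganidis \cite{CS} proved homogenization in all dimensions under the \emph{small mean condition} $|m|<1$, and Cooperman \cite{Co} obtained rates under finite range of dependence. For time-dependent random flows, Burago, Ivanov and Novikov \cite{BIN} and Zhang and Zlato\v{s} \cite{ZZ} obtained homogenization under assumptions on the time dependence, such as finite range of dependence or decay of correlations.

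These results leave three questions, which to our knowledge have remained open. Can the small mean condition be removed, as it can for periodic flows? Is ergodicity enough for time-dependent flows? Does the viscous equation homogenize beyond the periodic setting?

The general theory does not decide them. The almost periodic results of Ishii \cite{Is} and Lions and Souganidis \cite{LS1} use coercivity, and the results for convex viscous equations in random media \cite{LS2,KRV,LS3,AT} use superlinear growth. The counterexamples of Ziliotto \cite{Zi} and his successors \cite{FS,FFZ,Jin} concern coercive Hamiltonians that are not convex. The Hamiltonian in \eqref{G} is convex.

We answer the first two questions in the negative, already for almost periodic flows. We answer the third in the affirmative when $|m|<1$, subject to a moment condition in the random case.

Our starting point is the work of Liang, Xu and Zhou \cite{LXZ} on Fisher-KPP equations in two-scale almost periodic media. They express spreading speeds through effective Hamiltonians and study these with approximate correctors. They show that when one scale $L$ tends to infinity, the problem splits into a cell problem with the slow variable frozen and a first order problem in the slow variable. We prove a barrier form of this splitting for \eqref{G} and apply it infinitely many times.

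The mechanism is as follows. When $|m|>1$, the speed of a front with a suitable normal can have either sign. A thin slab in which this speed is slightly positive is crossed at little cost, while a slab in which it vanishes stops the front. So an arbitrarily small perturbation can change the effective speed by a fixed amount, and we arrange that this sensitivity survives from each scale to the next. Building an example by successive periodic approximations is in the spirit of Anosov and Katok \cite{AK}. Letting long favorable and unfavorable strips compete at all scales is an idea of Ziliotto \cite{Zi}.

Section 2 recalls the periodic theory and states the results. Section 3 treats the limit $L\to\infty$. The counterexamples are built in Section 4, and the homogenization theorems are proved in Section 5.

\section{Preliminary and main results}

\subsection{The effective Hamiltonian}

We write $B_r(x)$ for balls, $B_r=B_r(0)$, $\ell_p(y)=p\cdot y$, and
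\[
\Ncal_Vw=\kappa\Delta w+V\cdot Dw+|Dw|.
\]
For $\delta>0$ and $p\in\RR^n$, the approximate cell problem
\begin{equation}\label{disc}
\delta v^\delta=\Ncal_V(\ell_p+v^\delta)\quad\text{in }\RR^n
\end{equation}
has a unique bounded viscosity solution \cite{CIL}. By comparison, $|\delta v^\delta|\le(M+1)|p|$, and $\delta v^\delta$ is $(M+1)$-Lipschitz in $p$. If $\kappa>0$, then $v^\delta$ is $C^2$ and its gradient is bounded by a constant depending on $\delta$.

A function is called periodic if it is $N\ZZ^n$-periodic for some $N\in\NN$.

\begin{proposition}[\cite{CNS,XY} for $\kappa=0$; \cite{AL,LXY} for $\kappa>0$]\label{per}
If $V$ is periodic and satisfies (H1), then $\delta v^\delta$ converges uniformly to a constant $\oH_V(p)$ as $\delta\to0$.
\end{proposition}

We record the consequences that we need.

\begin{proposition}\label{props}
Let $V$ be periodic with mean $m$.
\begin{enumerate}
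\item[(i)] For every $p$ and $\eta>0$ there are periodic functions $\chi^+\in C^2$ and $\chi^-$, with $\chi^-$ Lipschitz, such that
\[
\Ncal_V(\ell_p+\chi^+)\le\oH_V(p)+\eta,\qquad \Ncal_V(\ell_p+\chi^-)\ge\oH_V(p)-\eta .
\]
The second inequality is meant in the viscosity sense: it holds at $y$ with $\Xi$ in place of $\chi^-$ whenever $\Xi\in C^2$ and $\chi^--\Xi$ has a local maximum at $y$.
\item[(ii)] For every periodic $\chi\in C^2$, we have $\min\Ncal_V(\ell_p+\chi)\le\oH_V(p)\le\max\Ncal_V(\ell_p+\chi)$.
\item[(iii)] $\oH_V$ is convex and positively homogeneous of degree one, and
\begin{equation}\label{bounds}
m\cdot p+|p|\le\oH_V(p)\le m\cdot p+(1+\|V-m\|_\infty)|p| .
\end{equation}
\item[(iv)] $\oH_V(p)$ is continuous in $V$, for the uniform norm, among periodic flows.
\end{enumerate}
\end{proposition}

We call $\chi^+$ and $\chi^-$ upper and lower $\eta$-correctors.

\begin{proof}
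(i) If $\kappa>0$, take $\chi^\pm=v^\delta$ with $\delta$ small. If $\kappa=0$, take for $\chi^-$ a sup-convolution of $v^\delta$, and for $\chi^+$ a mollification of an inf-convolution of $v^\delta$. The convolutions produce an arbitrarily small error because $V$ is Lipschitz and $v^\delta$ is uniformly continuous. Mollifying a Lipschitz supersolution produces an arbitrarily small error because the Hamiltonian is convex.

(ii) Evaluate at a minimum of $\chi^+-\chi$ and at a maximum of $\chi^--\chi$.

(iii) By (i) and (ii), $\oH_V(p)=\inf_\chi\max\Ncal_V(\ell_p+\chi)$. This gives convexity and homogeneity, and $\chi=0$ gives the upper bound. For the lower bound, average the inequality for $\chi^+$ over a period and use $\operatorname{div}V=0$.

(iv) Let $\tilde V$ be another periodic flow. By (ii),
\[
\oH_{\tilde V}(p)\le\oH_V(p)+\eta+\|V-\tilde V\|_\infty\|p+D\chi^+\|_\infty .
\]
Next test $\chi^-$ with an upper $\eta$-corrector of $\tilde V$. At the touching point, the gradient of the test function is at most $\operatorname{Lip}\chi^-$. Hence
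\[
\oH_V(p)\le\oH_{\tilde V}(p)+2\eta+\|V-\tilde V\|_\infty(|p|+\operatorname{Lip}\chi^-).\qedhere
\]
\end{proof}

\subsection{Main results}

We begin above the threshold.

\begin{theorem}\label{main}
Let $n\ge2$, $\kappa\ge0$, $|m|>1$ and $j\in\NN$. There is a smooth almost periodic flow $V$ with mean $m$, and with $V-m$ arbitrarily small in $C^j$, that does not homogenize. More precisely, there are $g\in C_c^\infty(\RR^n)$, $c>0$ and $\eps_k\to0$ such that
\begin{equation}\label{fail}
\limsup_{k\to\infty}u^{\eps_{2k}}(1,0)\le0<c\le\liminf_{k\to\infty}u^{\eps_{2k+1}}(1,0).
\end{equation}
Moreover, almost no element of the hull of $V$ homogenizes.
\end{theorem}

The flow is a limit of periodic flows, uniformly together with all its derivatives, and $V-m$ has a bounded stream function. A change of frame gives the following.

\begin{corollary}\label{time}
Let $n\ge2$, $\kappa\ge0$ and $j\in\NN$. There is a smooth, divergence free, mean zero field $\tilde V(t,x)$, almost periodic in $(t,x)$ and arbitrarily small in $C^j$, such that \eqref{G} with $\tilde V(t/\eps,x/\eps)$ in place of $V(x/\eps)$ does not homogenize. The same is true for almost every element of its hull.
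\end{corollary}

In Corollary \ref{time} the Hamiltonian is both convex and coercive. At the threshold we have a random counterexample.

\begin{theorem}\label{border}
Let $n\ge2$, $\kappa\ge0$, $|m|=1$ and $j\in\NN$. There is a smooth stationary ergodic flow $V$ with mean $m$, and with $V-m$ arbitrarily small in $C^j$, such that \eqref{fail} holds almost surely for some deterministic $g$, $c$ and $\eps_k$. The field $V-m$ has a bounded stationary stream function.
\end{theorem}

We now turn to the viscous equation below the threshold. As in \cite{LXZ}, almost periodicity is measured by
\[
\rho(R)=\sup_{z\in\RR^n}\inf_{|z'|\le R}\|V(\cdot+z)-V(\cdot+z')\|_\infty ,
\]
which tends to $0$ as $R\to\infty$.

\begin{theorem}\label{ap}
Let $\kappa>0$. Every almost periodic flow with $|m|<1$ homogenizes. There is a constant $C$, depending only on $n$, $\kappa$ and $V$, such that
\[
\|\delta v^\delta-\oH(p)\|_\infty\le C|p|\inf_{R>0}\big(\rho(R)+\delta R\big).
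\]
\end{theorem}

For a random flow and $\eta>0$, define the averaging radius
\[
r_\eta=\inf\big\{r\ge1:\ \|V(R\,\cdot)-m\|_{H^{-1}(B_2)}\le\eta\ \text{ for all }R\ge r\big\}.
\]
It is almost surely finite by the ergodic theorem. We assume a moment:

\medskip
\noindent\textbf{(H3)} There is $q>n^2$ such that $\EE r_\eta^q<\infty$ for every $\eta>0$.

\begin{theorem}\label{random}
Let $\kappa>0$. Every stationary ergodic flow that satisfies (H3) and $|m|<1$ homogenizes. Its effective Hamiltonian is convex and positively homogeneous of degree one.
\end{theorem}

\begin{remark}
The radius $r_\eta$ is bounded if $V$ is almost periodic, or if $V-m$ is the divergence of a bounded matrix field. Thus the counterexamples above satisfy (H3). So do all flows with finite range of dependence, by Hoeffding's inequality applied to averages over cubes.
\end{remark}

Combining Theorems \ref{main}, \ref{border} and \ref{random} with the inviscid theorem of \cite{CS}, we obtain the threshold.

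\begin{corollary}
Fix $n\ge2$, $\kappa\ge0$ and $m\in\RR^n$. Consider the stationary ergodic flows with mean $m$ that are bounded in $C^2$ and, if $\kappa>0$, satisfy (H3). All of them homogenize if and only if $|m|<1$.
\end{corollary}

\begin{remark}
Two points are not settled here. We do not know whether (H3) can be removed from Theorem \ref{random}, nor whether the flow in Theorem \ref{border} can be taken almost periodic.
\end{remark}

\section{Slowly modulated flows when $L\to\infty$}

In this section and the next, $n=2$ and $m=\mu e_1$ with $\mu\ge1$. For a smooth periodic $\psi$ we put
\[
V_\psi=m+(\partial_2\psi,-\partial_1\psi),\qquad \|\psi\|_i=\max_{|\alpha|\le i}\|\partial^\alpha\psi\|_\infty ,
\]
and we write $\Ncal_\psi$, $\oH_\psi$ for $\Ncal_{V_\psi}$, $\oH_{V_\psi}$. A \emph{profile} is a smooth $1$-periodic function $\Theta:\RR\to[0,1]$.

Fix smooth periodic functions $\psi^0$ and $\psi^1$, and set
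\[
\psi^\theta=(1-\theta)\psi^0+\theta\psi^1,\qquad h(\theta,p)=\oH_{\psi^\theta}(p).
\]
By Proposition \ref{props}, $h$ is continuous, and it is Lipschitz in $p$ uniformly in $\theta\in[0,1]$. For a profile $\Theta$, a vector $\xi\in\ZZ^2\setminus\{0\}$ and $L\in\NN$, define the periodic function
\begin{equation}\label{mod}
\psi_L(y)=\psi^0(y)+\Theta(\xi\cdot y/L)\big(\psi^1(y)-\psi^0(y)\big).
\end{equation}
By the Leibniz rule, for each $i$ and as $L\to\infty$,
\begin{equation}\label{leib}
\|\psi_L-\psi^0\|_i\le\|\psi^1-\psi^0\|_i+O(1/L),\qquad
\|\psi_L\|_i\le\max(\|\psi^0\|_i,\|\psi^1\|_i)+O(1/L).
\end{equation}

The next proposition is our version of the large scale limit in \cite{LXZ}. Its proof uses the perturbed test function method of Evans \cite{Ev} and needs no coercivity.

\begin{proposition}\label{two}
Let $p\in\RR^2$, and let $f$ be a continuous $1$-periodic function with mean zero. Then
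\[
\min_s h(\Theta(s),p+f(s)\xi)\le\liminf_{L\to\infty}\oH_{\psi_L}(p)\le\limsup_{L\to\infty}\oH_{\psi_L}(p)\le\max_s h(\Theta(s),p+f(s)\xi).
\]
\end{proposition}

\begin{proof}
By approximation we may assume that $f=\varphi'$ with $\varphi$ smooth and $1$-periodic. Put $\varphi_L(y)=L\varphi(\xi\cdot y/L)$. It suffices to prove each bound along a further subsequence of any given sequence $L\to\infty$.

\emph{Lower bound.} Let $\chi_L$ be an upper $\frac1L$-corrector for $(\psi_L,p)$, and let $z_L$ be a minimum point of $\chi_L-\varphi_L$. Along a subsequence, $\xi\cdot z_L/L\to s$ modulo $1$. Put $\theta=\Theta(s)$ and $q=p+f(s)\xi$, and let $\chi^-$ be a lower $\eta$-corrector for $(\psi^\theta,q)$. Set
\[
\Xi=\chi_L-\varphi_L+|y-z_L|^2/L .
\]
The function $\chi^--\Xi$ attains its maximum at some $y_L$. Comparison with its value at $z_L$ gives $|y_L-z_L|^2\le L\osc\chi^-$. Therefore, at $y_L$,
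\[
q+D\Xi=p+D\chi_L+o(1),\qquad \Delta\Xi=\Delta\chi_L+o(1),\qquad V_{\psi_L}=V_{\psi^\theta}+o(1).
\]
Also $|D\Xi(y_L)|\le\operatorname{Lip}\chi^-$, a bound independent of $L$. It follows that
\[
h(\theta,q)-\eta\le\Ncal_{\psi^\theta}(\ell_q+\Xi)(y_L)=\Ncal_{\psi_L}(\ell_p+\chi_L)(y_L)+o(1)\le\oH_{\psi_L}(p)+o(1).
\]
Let $L\to\infty$ and then $\eta\to0$.

\emph{Upper bound.} Now let $\chi_L$ be a lower $\frac1L$-corrector for $(\psi_L,p)$, and let $z_L$ be a maximum point of $\chi_L-\varphi_L$. Define $s$, $\theta$ and $q$ as before, and let $\chi^+$ be an upper $\eta$-corrector for $(\psi^\theta,q)$. With
\[
\Xi=\varphi_L+\chi^++|y-z_L|^2/L,
\]
the function $\chi_L-\Xi$ attains its maximum at a point $y_L$ with $|y_L-z_L|^2\le L\osc\chi^+$. Hence
\[
\oH_{\psi_L}(p)-\tfrac1L\le\Ncal_{\psi_L}(\ell_p+\Xi)(y_L)=\Ncal_{\psi^\theta}(\ell_q+\chi^+)(y_L)+o(1)\le h(\theta,q)+\eta+o(1).\qedhere
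\]
\end{proof}

We use two kinds of modulation. Strips parallel to an optimal velocity act as \emph{lanes}: they maintain the speed, whatever lies between them.

\begin{lemma}\label{lane}
Suppose that $h(1,p)>c$. Then there is $\xi\in\ZZ^2\setminus\{0\}$ such that, for every profile $\Theta$ equal to $1$ on some interval, $\oH_{\psi_L}(p)>c$ for all large $L$.
\end{lemma}

\begin{proof}
The function $h(1,\cdot)$ is the support function of a compact convex set $K$. By \eqref{bounds}, $K$ contains $B_1(m)$, so it is the closure of its interior. We can therefore choose $v\in K\cap\QQ^2$ with $v\cdot p>c$. Choose $\xi\in\ZZ^2\setminus\{0\}$ with $\xi\cdot v=0$ and $\xi\cdot m\ge0$. Then
\[
h(1,p+t\xi)\ge v\cdot p\quad\text{for all }t\in\RR .
\]
For $T$ large and all $\theta$, \eqref{bounds} gives
\[
h(\theta,p+T\xi)\ge m\cdot p+T|\xi|-|p|\ge v\cdot p .
\]
Apply Proposition \ref{two} with a mean zero function $f$ that equals $T$ wherever $\Theta\ne1$.
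\end{proof}

Strips parallel to the front act as \emph{walls}: the front has to cross every one of them.

\begin{lemma}\label{wall}
Let $p\in\QQ^2\setminus\{0\}$, let $\xi=Np\in\ZZ^2$ with $N\in\NN$, and put $\Lambda(\theta)=h(\theta,p)$.
\begin{enumerate}
\item[(i)] If $\Lambda\circ\Theta>0$ everywhere, then $\displaystyle\lim_{L\to\infty}\oH_{\psi_L}(p)=\Big(\int_0^1\frac{ds}{\Lambda(\Theta(s))}\Big)^{-1}$.
\item[(ii)] If $\Lambda\circ\Theta=0$ on some interval, then $\displaystyle\lim_{L\to\infty}\oH_{\psi_L}(p)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a\ge0$ be continuous and $1$-periodic with mean $1$, and put $f=(a-1)/N$. By homogeneity, $h(\Theta,p+f\xi)=a\,\Lambda(\Theta)$. In case (i), take $a$ proportional to $1/\Lambda(\Theta)$. In case (ii), take $a$ supported where $\Lambda\circ\Theta=0$. In both cases $a\,\Lambda(\Theta)$ is constant, and Proposition \ref{two} applies.
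\end{proof}

\section{Failure of homogenization when $|m|\ge1$: Proof of Theorems \ref{main}, \ref{border} and Corollary \ref{time}}

After a rotation we have $m=\mu e_1$. We construct the flows in the plane. For $n>2$ we extend them independently of $y_3,\dots,y_n$, with zero components in these directions. Lemma \ref{local} and the arguments that use it are unaffected by this extension.

The vector $p_*=(-1,\sqrt{\mu^2-1})$ satisfies $\oH_0(p_*)=m\cdot p_*+|p_*|=0$. A weak shear makes this speed positive.

\begin{lemma}\label{shear}
For every $j$ and $\gamma>0$, there is a smooth periodic $\psi^*$ with $\|\psi^*\|_j\le\gamma$ and $\oH_{\psi^*}(p_*)>0$.
\end{lemma}

\begin{proof}
Let $\chi(y_2)=a\sin(2\pi y_2)$ with $a>0$, and define
\[
\lambda=-\mu+\int_0^1|p_*+\chi'e_2|\,dy_2,\qquad b=\kappa\chi''-\mu+|p_*+\chi'e_2|-\lambda .
\]
The function $t\mapsto|p_*+te_2|$ is smooth and strictly convex, with value $\mu$ at $t=0$. Hence $\lambda>0$. The function $b$ has mean zero and tends to $0$ in every $C^i$ as $a\to0$. Put $\psi^*(y)=\int_0^{y_2}b$. Then $V_{\psi^*}=(\mu+b)e_1$ and $\Ncal_{\psi^*}(\ell_{p_*}+\chi)=\lambda$. By Proposition \ref{props}(ii), $\oH_{\psi^*}(p_*)=\lambda$.
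\end{proof}

Next we show how a large periodic patch determines the solution. We say that $\eps$ is \emph{$\sigma$-fine} for $(\psi,p)$ if, for every $z$, the solution of \eqref{G} with flow $V_\psi(\cdot+z)$ and datum $\ell_p$ is within $\sigma$ of $p\cdot x+t\oH_\psi(p)$ on $[0,1]\times\RR^n$. Every sufficiently small $\eps$ is $\sigma$-fine. Indeed, it suffices to compare with
\[
p\cdot x+\eps\chi^\pm(z+x/\eps)\pm\eps\|\chi^\pm\|_\infty+t\big(\oH_\psi(p)\pm\eta\big),\qquad \eta=\sigma/2 .
\]
All flows in this section satisfy $|V|\le2\mu$. We put $\Gamma=2\mu+3$.

\begin{lemma}\label{local}
Let $p_k\to p$ and $\eps_k\to0$, where $\eps_k$ is $2^{-k}$-fine for $(\psi_k,p_k)$. Let $g\in C_c^\infty$ equal $\ell_p$ on $B_\Gamma$. Then there are numbers $\sigma_k\to0$ with the following property. If a flow agrees on $B_{\Gamma/\eps_k}$ with a translate of $V_{\psi_k}$, then the solution of \eqref{G} for this flow and the datum $g$ satisfies
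\[
|u^{\eps_k}(1,0)-\oH_{\psi_k}(p_k)|\le\sigma_k .
\]
\end{lemma}

\begin{proof}
We use the control representation \cite{FlS}
\[
u^\eps(1,0)=\sup_{|a_s|\le1}E\,g(X_1),\qquad dX_s=\big(V(X_s/\eps)+a_s\big)ds+\sqrt{2\eps\kappa}\,dW_s,\quad X_0=0,
\]
where $W$ is a Brownian motion and $a$ is an adapted control. Let $\tilde X$ be the process with the same $a$ and $W$ and with the translate of $V_{\psi_k}$ as its flow.

On the event $\sqrt{2\eps_k\kappa}\,\sup_{s\le1}|W_s|\le1$, both processes stay in $B_\Gamma$ and coincide. On this event $|g(X_1)-p_k\cdot\tilde X_1|\le\Gamma|p-p_k|$. The complementary event has probability tending to $0$, and $E|\tilde X_1|^2$ is bounded uniformly in $k$ and $a$. So $u^{\eps_k}(1,0)$ differs from $\sup_aE\,p_k\cdot\tilde X_1$ by $o(1)$, uniformly in the flow. This supremum is within $2^{-k}$ of $\oH_{\psi_k}(p_k)$ by fineness.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
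Here $\mu>1$. Fix $j\ge2$ and $0<\gamma\le(\mu-1)/16$. If $\|\psi\|_j\le5\gamma$, then $|D\psi|\le(\mu-1)/2$, and \eqref{bounds} gives
\begin{equation}\label{tilt}
\oH_\psi(-e_1)\le-\frac{\mu-1}{2},\qquad \oH_\psi(e_1)\le2\mu+1 .
\end{equation}

We shall construct $c>0$, smooth periodic functions $\psi_k^\pm$ and vectors $p_k\in\QQ^2$ such that, for all $k\ge0$,
\begin{gather}
\oH_{\psi_k^-}(p_k)<0,\qquad \oH_{\psi_k^+}(p_k)>c,\label{I1}\\
\|\psi_k^+-\psi_k^-\|_{j+k}\le2^{-k}\gamma,\qquad \|\psi_k^-\|_j\le(4-2^{2-k})\gamma .\label{I2}
\end{gather}
Take $\psi_0^-=0$, $\psi_0^+=\psi^*$ from Lemma \ref{shear}, and $c=\frac12\oH_{\psi^*}(p_*)$. For small $\sigma>0$, \eqref{I1} holds with $p_*-\sigma e_1$ in place of $p_0$, by \eqref{tilt} and continuity. We take for $p_0$ a nearby rational vector.

Suppose that stage $k$ has been constructed. Choose $\eps_k\le2^{-k}$ that is $2^{-k}$-fine for both $(\psi_k^-,p_k)$ and $(\psi_k^+,p_k)$.

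\medskip
\noindent\emph{Step 1: lanes.} Let $\Theta_k$ be a profile that equals $0$ on $[-\frac16,\frac16]$ and $1$ on $[\frac13,\frac23]$ if $k$ is even, with the two values exchanged if $k$ is odd. Apply Lemma \ref{lane} with $\psi^0=\psi_k^-$, $\psi^1=\psi_k^+$ and $p=p_k$, and let $\xi_k$ be the vector it provides. Put
\[
\tilde\psi_k=\psi_k^-+\Theta_k(\xi_k\cdot y/L_k)(\psi_k^+-\psi_k^-).
\]
By that lemma and \eqref{leib}, we can choose $L_k\ge120\,\Gamma|\xi_k|/\eps_k$ so large that
\[
\oH_{\tilde\psi_k}(p_k)>c,\qquad \|\tilde\psi_k-\psi_k^-\|_{j+k}\le\tfrac32\,2^{-k}\gamma .
\]

\noindent\emph{Step 2: walls.} Now take $\psi^0=\psi_k^-$, $\psi^1=\tilde\psi_k$ and $p=p_k$ in Lemma \ref{wall}, and let $\xi_k'$ be an integer vector that is a positive integer multiple of $p_k$. The function $\Lambda$ is continuous and $\Lambda(0)<0<c<\Lambda(1)$. Let $\theta_*$ be its largest zero in $[0,1]$, so that $\Lambda>0$ on $(\theta_*,1]$. Fix $0<\tau<1-\theta_*$ with
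\begin{equation}\label{tau}
\tau\|\tilde\psi_k-\psi_k^-\|_{j+k+1}\le2^{-k-2}\gamma .
\end{equation}
Let $\zeta_k$ be a profile that equals $1$ near $\frac12$ and is supported, modulo $1$, in an interval of length $l\le\frac1{10}$ centered at $\frac12$. Define
\[
\Theta^-=1-(1-\theta_*)\zeta_k,\qquad \Theta^+=\Theta^-+\tau\zeta_k .
\]
Then $\Lambda\circ\Theta^-=0$ near $\frac12$. The profile $\Theta^+$ takes values in $[\theta_*+\tau,1]$, where $\Lambda$ has a positive minimum $\Lambda_{\min}$. We choose $l$ so small that
\[
\frac1{c'}:=\int_0^1\frac{ds}{\Lambda(\Theta^+(s))}\le\frac1{\Lambda(1)}+\frac{l}{\Lambda_{\min}}<\frac1c .
\]
Put
\[
\psi_{k+1}^\pm=\psi_k^-+\Theta^\pm(\xi_k'\cdot y/L_k')(\tilde\psi_k-\psi_k^-).
\]
By Lemma \ref{wall}, as $L_k'\to\infty$,
\begin{equation}\label{lim}
\oH_{\psi_{k+1}^-}(p_k)\to0,\qquad \oH_{\psi_{k+1}^+}(p_k)\to c'>c .
\end{equation}
We have $\psi_{k+1}^+-\psi_{k+1}^-=\tau\zeta_k(\xi_k'\cdot y/L_k')(\tilde\psi_k-\psi_k^-)$. So \eqref{leib} and \eqref{tau} show that, for large $L_k'$,
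\begin{equation}\label{cauchy}
\|\psi_{k+1}^\pm-\psi_k^-\|_{j+k}\le2^{1-k}\gamma,\qquad \|\psi_{k+1}^+-\psi_{k+1}^-\|_{j+k+1}\le2^{-k-1}\gamma .
\end{equation}
This gives \eqref{I2} at stage $k+1$, and $\|\psi_{k+1}^\pm\|_j\le4\gamma$.

\medskip
\noindent\emph{Step 3: tilting the front.} Fix a rational $0<\sigma\le2^{-k}$ with $(2\mu+1)\sigma<c'-c$, and put $p_{k+1}=p_k-\sigma e_1$. This choice does not depend on $L_k'$. By subadditivity of the effective Hamiltonians and \eqref{tilt},
\begin{align*}
\oH_{\psi_{k+1}^-}(p_{k+1})&\le\oH_{\psi_{k+1}^-}(p_k)-\sigma(\mu-1)/2,\\
\oH_{\psi_{k+1}^+}(p_{k+1})&\ge\oH_{\psi_{k+1}^+}(p_k)-\sigma(2\mu+1).
\end{align*}
By \eqref{lim}, we can fix $L_k'\ge120\,\Gamma|\xi_k'|/\eps_k$ so large that \eqref{cauchy} holds and \eqref{I1} holds at stage $k+1$. The induction is complete.

\medskip
\noindent\emph{Step 4: the limit flow.} By \eqref{cauchy}, the functions $\psi_k^\pm$ converge in every $C^i$ to a common limit $\psi$, and $\|\psi\|_j\le4\gamma$. The flow $V=V_\psi$ is smooth, almost periodic and divergence free, with mean $m$. Since $j$ and $\gamma$ are arbitrary, $V-m$ is as small as we wish. The vectors $p_k$ converge to some $p$. Fix $g\in C_c^\infty$ equal to $\ell_p$ on $B_\Gamma$.

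For each $y$, both numbers $\psi_{k+1}^\pm(y)$ lie between $\psi_k^-(y)$ and $\psi_k^+(y)$. Hence so does $\psi(y)$, for every $k$. Where $\zeta_k(\xi_k'\cdot y/L_k')=0$ we have $\psi_{k+1}^-=\psi_{k+1}^+=\tilde\psi_k$, and therefore $\psi=\tilde\psi_k$. Consequently,
\begin{equation}\label{patch}
\begin{aligned}
\psi&=\psi_k^-&&\text{on }U_k^-=\{y:\ \zeta_k(\xi_k'\cdot y/L_k')=0,\ \Theta_k(\xi_k\cdot y/L_k)=0\},\\
\psi&=\psi_k^+&&\text{on }U_k^+=\{y:\ \zeta_k(\xi_k'\cdot y/L_k')=0,\ \Theta_k(\xi_k\cdot y/L_k)=1\}.
\end{aligned}
\end{equation}
On a ball of radius $\Gamma/\eps_k$, the phases $\xi_k\cdot y/L_k$ and $\xi_k'\cdot y/L_k'$ differ from their values at the center by at most $\frac1{120}$. So $B_{\Gamma/\eps_k}$ lies in $U_k^-$ for even $k$ and in $U_k^+$ for odd $k$. Now \eqref{fail} follows from \eqref{I1} and Lemma \ref{local}.

\medskip
\noindent\emph{Step 5: the hull.} Let $F_k^\pm$ be the set of elements of the hull that agree on $B_{\Gamma/\eps_k}$ with some translate of $V_{\psi_k^\pm}$. This set is closed. By \eqref{patch}, it contains $V(\cdot+z)$ whenever $B_{\Gamma/\eps_k}(z)\subset U_k^\pm$. These points $z$ have density at least
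\[
\Big(\frac13-\frac1{60}\Big)-\Big(\frac1{10}+\frac1{60}\Big)=\frac15 .
\]
The translates of $V$ are equidistributed in the hull, so $\PP(F_k^\pm)\ge\frac15$. By Lemma \ref{local}, for all large $k$,
\begin{equation}\label{prob}
\PP\big(u^{\eps_k}(1,0)\le c/3\big)\ge\tfrac15,\qquad \PP\big(u^{\eps_k}(1,0)\ge2c/3\big)\ge\tfrac15 .
\end{equation}
Consider the event that $u^\eps$, for this $g$, converges locally uniformly as $\eps\to0$. Translating the flow by $z$ amounts to translating both the solution and the datum by $\eps z$. So this event and the limit are translation invariant. If the event had positive probability, then by ergodicity $u^\eps(1,0)$ would converge almost surely to a constant. This contradicts \eqref{prob}.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{time}}]
Take $V$ from Theorem \ref{main} with $m=2e_1$, and set $\tilde V(t,x)=V(x-mt)-m$. If $u^\eps$ solves \eqref{G}, then $u^\eps(t,x-mt)$ solves the equation with $\tilde V(t/\eps,x/\eps)$ and the same datum. One of these families converges locally uniformly if and only if the other does. The same change of frame identifies the two hulls and their Haar measures.
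\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{border}}]
Here $\mu=1$. Put $p=p_*=-e_1$, so that $\oH_0(p)=0$. Fix $j\ge2$ and $0<\gamma\le\frac1{8}$, take $\psi^*$ from Lemma \ref{shear}, and let $c=\frac12\oH_{\psi^*}(p)$. Let $\zeta_k$ be a profile that equals $1$ on some interval and is supported, modulo $1$, in an interval of length $2^{-k-1}$.

Start from $\psi_0=0$. Given $\psi_k$, choose $\eps_k\le2^{-k}$, smaller than all its predecessors, that is $2^{-k}$-fine for $(\psi_k,p)$. Define $\psi_{k+1}$ by \eqref{mod}, with $\psi^0=\psi_k$, $\Theta=\zeta_k$, $\xi=\xi_k$ and $L=L_k\ge2^{k+2}\Gamma|\xi_k|/\eps_k$, as follows.
\begin{itemize}
\item For even $k$, take $\psi^1=\psi^*$ and $\xi_k$ from Lemma \ref{lane}. For large $L_k$ we get $\oH_{\psi_{k+1}}(p)>c$.
\item For odd $k$, take $\psi^1=0$ and $\xi_k=p$. By Lemma \ref{wall}(ii), for large $L_k$ we get $\oH_{\psi_{k+1}}(p)\le2^{-k}$.
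\end{itemize}
By \eqref{leib} we can also ensure that $\|\psi_{k+1}\|_j\le\max(\|\psi_k\|_j,\gamma)+2^{-k}\gamma$. Thus $\|\psi_k\|_j\le3\gamma$ for all $k$.

Let $N_0=1$ and $N_{k+1}=N_kL_k$, so that $\psi_k$ is $N_k\ZZ^2$-periodic. Let $\omega=(\omega_k)$ be distributed according to the Haar measure on the inverse limit of the tori $\RR^2/N_k\ZZ^2$. The translations form a dense subgroup of this compact group, so they act ergodically.

Consider the event that $\zeta_k(\xi_k\cdot(y+\omega_{k+1})/L_k)\neq0$ for some $|y|\le\Gamma/\eps_k$. Its probability is at most
\[
2^{-k-1}+\frac{2\Gamma|\xi_k|}{\eps_kL_k}\le2^{-k}.
\]
Outside this event, $\psi_{k+1}(\cdot+\omega_{k+1})=\psi_k(\cdot+\omega_k)$ on $B_{\Gamma/\eps_k}$. By the Borel--Cantelli lemma, almost surely the limit $\psi=\lim_k\psi_k(\cdot+\omega_k)$ exists, and it equals $\psi_k(\cdot+\omega_k)$ on $B_{\Gamma/\eps_k}$ for all large $k$. The function $\psi$ is smooth, stationary and ergodic, with $\|\psi\|_j\le3\gamma$. Hence $V_\psi$ has mean $m$, and Lemma \ref{local} gives \eqref{fail} almost surely.
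\end{proof}

\section{Homogenization when $|m|<1$: Proof of Theorems \ref{ap} and \ref{random}}

In this section $n\ge2$, $\kappa>0$ and $|m|<1$. Constants $C$ depend only on $n$, $\kappa$, $M$ and $|m|$, unless stated otherwise.

For periodic flows, integrating \eqref{disc} over a cell bounds the gradient in $L^1$, because the transport term averages out \cite{LXY,CNS}. The following lemma localizes this observation. It replaces the gradient bound that coercivity provides in \cite{LXZ}.

\begin{lemma}\label{grad}
There is $\eta=\eta(n,\kappa,M,|m|)>0$ with the following property. Suppose that $r\ge1$ and
\[
\|V(x+R\,\cdot)-m\|_{H^{-1}(B_2)}\le\eta\quad\text{for all }R\ge r .
\]
Then every globally Lipschitz $w\in C^2(\RR^n)$ with $|\Ncal_Vw|\le1$ satisfies $|Dw(x)|\le Cr^n$.
\end{lemma}

\begin{proof}
We may take $x=0$. Put $I(R)=R^{-n}\int_{B_R}|Dw|$. Fix $\zeta\in C_c^\infty(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_1$. Let $W(z)=(w(Rz)-a)/R$, where the constant $a$ is such that $W$ has mean zero on $B_2$. Then $\int_{B_2}|DW|=2^nI(2R)$, and
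\[
\frac\kappa R\Delta W+V(R\,\cdot)\cdot DW+|DW|\le1 .
\]
Multiply by $\zeta$, integrate, and use $\operatorname{div}V=0$. This gives
\begin{equation}\label{cacc}
(1-|m|)I(R)\le\int\zeta\,\big(|DW|+m\cdot DW\big)\le C+\frac CR\,I(2R)+\int W\,\big(V(R\,\cdot)-m\big)\cdot D\zeta .
\end{equation}

Mean zero functions with $\|DW\|_{L^1(B_2)}\le1$ form a relatively compact subset of $L^1(B_2)$. Moreover, a bounded sequence in $L^\infty(B_2)$ that tends to $0$ in $H^{-1}(B_2)$ tends to $0$ weakly-$*$. Hence, if $\eta$ is small and $R\ge r$, the last integral in \eqref{cacc} is at most $\frac14(1-|m|)I(2R)$. So there is a constant $C_1\ge2$ such that
\[
I(R)\le C+\tfrac12I(2R)\quad\text{for all }R\ge C_1r .
\]
The function $I$ is bounded because $w$ is Lipschitz. Iterating, we find $I(C_1r)\le2C$, and in particular $\int_{B_2}|Dw|\le Cr^n$.

Finally, $w$ solves a linear equation $\kappa\Delta w+b\cdot Dw=f$ with $|b|\le M+1$ and $|f|\le1$. The local maximum principle and the interior $W^{2,s}$ estimate with $s>n$ \cite[Theorems 9.20 and 9.11]{GT}, together with Poincar\'e's inequality, give
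\[
|Dw(0)|\le C\Big(1+\int_{B_2}|Dw|\Big)\le Cr^n.\qedhere
\]
\end{proof}

For $p\neq0$, we apply the lemma to $(\ell_p+v^\delta)/((M+1)|p|)$. Writing $r_\eta(y)$ for the averaging radius of $V(\cdot+y)$, we obtain
\begin{equation}\label{gradv}
|p+Dv^\delta(y)|\le C|p|\,r_\eta(y)^n\quad\text{for all }y\in\RR^n\text{ and }\delta>0 .
\end{equation}

The passage from approximate correctors to homogenization is standard \cite{Ev}.

\begin{lemma}\label{ptf}
Suppose that, for every $p$, $\delta v^\delta(\cdot/\delta)$ converges locally uniformly to a constant $\oH(p)$ as $\delta\to0$. Then the flow homogenizes, with effective Hamiltonian $\oH$.
\end{lemma}

\begin{proof}
The function $\oH$ is $(M+1)$-Lipschitz. By the contraction property in $L^\infty$, it suffices to consider $g$ bounded in $C^2$. Then $|u^\eps-g|\le C_gt$ for $\eps\le1$.

Let $u^*$ be the upper half-relaxed limit of $u^\eps$. Suppose that $\phi$ is smooth and that $u^*-\phi$ has a strict local maximum at $(t_0,x_0)$, with $t_0>0$. Put $p=D\phi(t_0,x_0)$. The functions $\phi+\eps v^\eps(x/\eps)$ converge locally uniformly to $\phi+\oH(p)$. So, along a subsequence, $u^\eps-\phi-\eps v^\eps(\cdot/\eps)$ has local maxima at points tending to $(t_0,x_0)$. At these points,
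\[
\phi_t\le\eps\kappa\Delta\phi+\eps v^\eps(x/\eps)+(M+1)|D\phi-p|\longrightarrow\oH(p).
\]
Thus $u^*$ is a subsolution of $u_t=\oH(Du)$. In the same way, the lower half-relaxed limit is a supersolution. The comparison principle concludes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{ap}}]
Since $V$ is almost periodic, $r_\eta(y)$ is bounded in $y$. By \eqref{gradv}, $|p+Dv^\delta|\le C|p|$, where $C$ now depends on $V$. From here we follow the oscillation estimate in \cite{LXZ}. The comparison principle gives
\[
\|\delta v^\delta(\cdot+z)-\delta v^\delta(\cdot+z')\|_\infty\le C|p|\,\|V(\cdot+z)-V(\cdot+z')\|_\infty ,
\]
and $|\delta v^\delta(z')-\delta v^\delta(0)|\le C|p|\delta R$ for $|z'|\le R$. Hence
\begin{equation}\label{oscil}
\osc\,\delta v^\delta\le C|p|\inf_{R>0}\big(\rho(R)+\delta R\big),
\end{equation}
and the right side tends to $0$ with $\delta$.

For any $\delta,\delta'>0$, compare the two equations at a maximum point of $v^\delta-v^{\delta'}-\sigma\sqrt{1+|y|^2}$ and let $\sigma\to0$. This gives $\inf\delta v^\delta\le\sup\delta'v^{\delta'}$. Therefore the number $\oH(p)=\sup_\delta\inf\delta v^\delta$ belongs to every interval $[\inf\delta v^\delta,\sup\delta v^\delta]$. The estimate in the theorem follows from \eqref{oscil}, and homogenization follows from Lemma \ref{ptf}.
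\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{random}}]
Put $\alpha=q/n>n$ and $G=r_\eta^n$. By (H3), $G\in L^\alpha(\Omega)$. We define $\oH$ by a formula of the type used in \cite{LS2,KRV,LS3}.

Call $(p,\lambda)$ \emph{admissible} if there is $F\in L^\alpha(\Omega;\RR^n)$ with $\EE F=p$ such that, almost surely, $F(\tau_y\omega)=Dw(y)$ for some $w\in W^{1,\alpha}_{\rm loc}(\RR^n)$ that satisfies $\Ncal_Vw\le\lambda$ in the sense of distributions. Set
\[
\oH(p)=\inf\{\lambda:(p,\lambda)\text{ is admissible}\}.
\]
The admissible pairs form a convex cone, and $F\equiv p$ shows that $\oH(p)\le(M+1)|p|$. Step 1 below implies that $\oH(p)\ge-(M+1)|p|$. So $\oH$ is finite, convex, positively homogeneous and continuous.

Fix $p$, and put $z_\delta(x)=\delta v^\delta(x/\delta)$. We show that $z_\delta\to\oH(p)$ locally uniformly, almost surely.

\medskip
\noindent\emph{Step 1: upper bound.} Let $(p,\lambda)$ be admissible, with $F$ and $w$ as above and $w(0)=0$. Put $\chi=w-\ell_p$. By the ergodic theorem \cite{JKO}, the gradients of $\delta\chi(\cdot/\delta)$ almost surely tend weakly to $0$ in $L^\alpha_{\rm loc}$. Since $\alpha>n$, Morrey's embedding gives $\chi(y)=o(|y|)$ as $|y|\to\infty$.

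The function $w$ is also a viscosity supersolution. Indeed, let $\varrho_s$ be a standard mollifier at scale $s$. By convexity and (H1),
\[
\Ncal_V(w*\varrho_s)\le\lambda+Ms\,|Dw|*\varrho_s\le\lambda+O(s^{1-n/\alpha})
\]
locally uniformly, and $w*\varrho_s\to w$ locally uniformly.

Fix $\sigma>0$ and $x\in\RR^n$. The function $\chi-v^\delta+\sigma\sqrt{1+|y-x/\delta|^2}$ attains its minimum at some $y_\delta$. The supersolution test at $y_\delta$ gives $\delta v^\delta(y_\delta)\le\lambda+C\sigma$. Comparing the values at $y_\delta$ and at $x/\delta$, we get
\[
z_\delta(x)\le\lambda+C\sigma+\delta\big(\chi(x/\delta)-\chi(y_\delta)-\sigma|y_\delta-x/\delta|+\sigma\big).
\]
For each $0<\sigma'\le\sigma$ we have $|\chi(y)|\le\sigma'|y|+C_{\sigma'}$. So the last term is at most $2\sigma'|x|+\delta(2C_{\sigma'}+\sigma)$. Let $\delta$, $\sigma'$ and $\sigma$ tend to $0$ in this order, and then let $\lambda\downarrow\oH(p)$ along a sequence. Almost surely, $\limsup_{\delta\to0}z_\delta\le\oH(p)$ locally uniformly.

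\medskip
\noindent\emph{Step 2: averaging a subsequence.} The space $C(\Omega)$ is separable. So for almost every $\omega$, the ergodic theorem gives
\begin{equation}\label{erg}
\int\zeta(x)f(\tau_{x/\delta}\omega)\,dx\longrightarrow\EE f\int\zeta\qquad(\delta\to0)
\end{equation}
for all $\zeta\in C_c(\RR^n)$, both for every $f\in C(\Omega)$ and for $f=G^\alpha$. Fix such an $\omega$.

By \eqref{gradv}, the functions $z_\delta$ are bounded in $W^{1,\alpha}_{\rm loc}$, and hence relatively compact for locally uniform convergence. Let $z$ be their limit along some sequence $\delta\to0$. It is a bounded function. We claim that
\begin{equation}\label{jensen}
\oH\Big(p+\int\zeta Dz\Big)\le\int\zeta z\qquad\text{for all }0\le\zeta\in C_c^\infty(\RR^n)\text{ with }\int\zeta=1 .
\end{equation}

To prove this, put $P_\delta=p+Dz_\delta$. Then $\operatorname{curl}P_\delta=0$, and \eqref{disc} reads
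\begin{equation}\label{P}
\delta\kappa\operatorname{div}P_\delta+V(x/\delta)\cdot P_\delta+|P_\delta|=z_\delta .
\end{equation}
Along a further subsequence, the limit
\[
T(f)=\lim\int\zeta(x)f(\tau_{x/\delta}\omega)P_\delta(x)\,dx
\]
exists for every $f\in C(\Omega)$. Let $\alpha'$ be the conjugate exponent of $\alpha$. H\"older's inequality, \eqref{gradv} and \eqref{erg} give $|T(f)|\le C|p|\,\|G\|_{L^\alpha}\|f\|_{L^{\alpha'}}$. Hence $T(f)=\EE[fF]$ for some $F\in L^\alpha(\Omega;\RR^n)$, and
\[
\EE F=T(1)=p+\int\zeta Dz .
\]

Let $f(\omega')=\int\varphi(y)k(\tau_{-y}\omega')\,dy$ with $0\le\varphi\in C_c^\infty(\RR^n)$ and $0\le k\in C(\Omega)$. Then $f\ge0$, and its derivatives $\partial_if$ along the translations belong to $C(\Omega)$. Test the identity $\operatorname{curl}P_\delta=0$ with $\delta\zeta(x)f(\tau_{x/\delta}\omega)$. The terms containing $D\zeta$ are $O(\delta)$, so
\[
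\EE[\partial_if\,F_l-\partial_lf\,F_i]=0\quad\text{for all }i,l .
\]
Next let $e\in C(\Omega;\RR^n)$ with $|e|\le1$. Test \eqref{P} with $\zeta(x)f(\tau_{x/\delta}\omega)$ and use $|P_\delta|\ge e(\tau_{x/\delta}\omega)\cdot P_\delta$. Note that $V(0)$ is a continuous function on $\Omega$. With $\lambda=\int\zeta z$, we obtain
\[
\EE\big[(-\kappa Df+fV(0)+fe)\cdot F\big]\le\lambda\,\EE f .
\]
Taking the supremum over $e$ replaces $e\cdot F$ by $|F|$. Since $k$ and $\varphi$ are arbitrary, these relations say that, for almost every $\omega'$, the field $F(\tau_y\omega')$ is curl free and satisfies
\[
\kappa\operatorname{div}F+V\cdot F+|F|\le\lambda
\]
in the sense of distributions. So $(\EE F,\lambda)$ is admissible, which proves \eqref{jensen}.

\medskip
\noindent\emph{Step 3: lower bound.} Take $\zeta=\varrho_s(x-\cdot)$ in \eqref{jensen}. The smooth bounded function $z_s=z*\varrho_s$ then satisfies $\oH(p+Dz_s)\le z_s$ in $\RR^n$. There is a sequence of points along which $z_s\to\inf z_s$ and $Dz_s\to0$. Therefore $\inf z_s\ge\oH(p)$, and letting $s\to0$ gives $z\ge\oH(p)$.

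Together with Step 1, this shows that every subsequential limit of $z_\delta$ equals $\oH(p)$. Thus, almost surely, $z_\delta\to\oH(p)$ locally uniformly for all $p\in\QQ^n$. Since $\delta v^\delta$ is $(M+1)$-Lipschitz in $p$, the same holds for all $p\in\RR^n$. Lemma \ref{ptf} completes the proof.
\end{proof}

\end{document}
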